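\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The three-space problem for complete (LB)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46A13, 03E35; Secondary 46A08, 46M18, 03E55}

\keywords{three-space problem, (LB)-space, (DF)-space, twisted sum, P-ideal dichotomy, weakly compact cardinal}

\begin{abstract}
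Let $Y$ be a closed subspace of a locally convex space $X$ such that $Y$ and $X/Y$ are complete (LB)-spaces. The three-space problem asks whether $X$ has to be an (LB)-space. We prove that the affirmative answer is equiconsistent with the existence of a weakly compact cardinal. It follows from the Proper Forcing Axiom. It fails, with $X$ reflexive and $X/Y$ a Hilbert space, whenever the bounding number $\bb$ equals $\omega_1$ or is not weakly compact in $L$. The same is true for the class of barrelled (DF)-spaces.

We also describe the (LB)-spaces $Y$ for which the answer is affirmative for every (LB)-quotient. Under the Continuum Hypothesis they are exactly the Banach spaces, and under the Proper Forcing Axiom they are exactly the complete (LB)-spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A Hausdorff locally convex space is an {\em (LB)-space} if it is the inductive limit of an increasing sequence of Banach spaces. Spaces of holomorphic germs, of compactly supported distributions, and K\"othe co-echelon spaces are of this kind. Every (LB)-space is a barrelled (DF)-space. We refer to \cite{PCB,WenBook} for the theory of these classes and for their use in analysis.

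We are concerned with the behavior of the two classes under extensions. It is convenient to give names to the statements in question.

\begin{quote}
A locally convex space $X$ is a {\em twisted sum of $Y$ and $Z$} if it contains $Y$ as a closed subspace and $X/Y$ is isomorphic to $Z$. By $(T_{LB})$ we denote the statement that every twisted sum of two complete (LB)-spaces is an (LB)-space, and by $(T_{DF})$ the statement that every twisted sum of two barrelled (DF)-spaces is a (DF)-space.
\end{quote}

\noindent
Completeness and barrelledness pass to twisted sums. Thus the two statements say that being a complete (LB)-space, respectively a barrelled (DF)-space, is a {\em three-space property}.

Three-space problems for locally convex spaces were studied systematically by Roelcke and Dierolf \cite{RD} in 1981. The answer is affirmative for Banach spaces and for Fr\'echet spaces, and negative for general (DF)-spaces. For (LB)-spaces, the answer decides whether their extensions are the same in their own category as in the category of all locally convex spaces. The homological theory of (LB)-spaces has been developed by means that avoid this question; see \cite{DS,Weg}. The closest earlier result known to us is due to Wengenroth \cite{Wen}: under the Continuum Hypothesis (CH), each infinite-dimensional nuclear (DF)-space has a twisted sum with some normed space that does not split. A counterexample to $(T_{LB})$, however, must have a complete quotient. As far as we know, neither $(T_{LB})$ nor its negation has been shown to be consistent.

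We show that the answer depends on the axioms of set theory, and we find its exact consistency strength. Section~\ref{S:prelim} collects facts on seminorms and the combinatorial tools. In Section~\ref{S:char} we prove that a twisted sum of two complete (LB)-spaces is an (LB)-space if and only if it is covered by an increasing sequence of bounded convex sets. Section~\ref{S:main} contains the main results, a counterexample (Theorem~\ref{T:neg}) and a positive theorem (Theorem~\ref{T:pos}). Together they give the following, where $\bb$ is the bounding number.

\smallskip
\noindent
{\em Both $(T_{LB})$ and $(T_{DF})$ hold under the Proper Forcing Axiom. Both fail if $\bb=\omega_1$, in particular under CH, and also if $\bb$ is not weakly compact in G\"odel's universe $L$. Each of them is equiconsistent, over ZFC, with the existence of a weakly compact cardinal.}
\smallskip

In Section~\ref{S:appl} we fix the subspace $Y$. An elementary example shows that an incomplete $Y$ always gives a counterexample in ZFC, which is the reason for assuming completeness in $(T_{LB})$. We then prove that, under CH, every (LB)-space that is not a Banach space has a twisted sum with $\ell_2$ that is not an (LB)-space (Theorem~\ref{T:CH}).

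The set-theoretic tools are not ours. The counterexample uses Todorcevic's walks on ordinals \cite{T87,T07}. The positive theorem uses either his P-ideal dichotomy \cite{T00} or a Hechler extension of weakly compact length, the model in which Bergfalk and Lambie-Hanson \cite{BLH} proved the vanishing of certain derived limits.

\section{Preliminaries}\label{S:prelim}

All locally convex spaces ({\em l.c.s.}) are Hausdorff, over the field $\K$ of real or complex numbers. ``Neighborhood'' means neighborhood of the origin, and $\N=\{1,2,\dots\}$. If $X$ is a twisted sum of $Y$ and $Z$, then $q\colon X\to Z$ is the quotient map. For a continuous seminorm $P$ on $X$, the formula $\widehat P(z):=\inf\{P(x):q(x)=z\}$ defines a continuous seminorm on $Z$. We shall use the well-known facts that $X$ is complete if $Y$ and $Z$ are complete, and barrelled if $Y$ and $Z$ are barrelled (see \cite{RD}).

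For $g,h\in\N^\N$, we write $g\le^*h$ if $g(n)\le h(n)$ for all but finitely many $n$. In this case $g\le Ch$ for some constant $C$. As usual, $\bb$ and $\dd$ are the least cardinalities of an unbounded and of a cofinal subset of $(\N^\N,\le^*)$. The cardinal $\bb$ is regular and uncountable, and there is an unbounded $\le^*$-increasing family $\{b_\xi\}_{\xi<\bb}$ of nondecreasing elements of $\N^\N$ (see \cite{Bl}).

An l.c.s.\ is {\em $\sigma$-bounded} if it is a countable union of bounded sets. A seminorm $p'$ {\em dominates} a seminorm $p$, in symbols $p\lesssim p'$, if $p\le Cp'$ for some constant $C$. A family of continuous seminorms is {\em cofinal} if each continuous seminorm is dominated by one of its members. Recall that a (DF)-space has a fundamental sequence of bounded sets, and that a barrelled space with such a sequence is a (DF)-space. Parts (a) and (b) of the first lemma are standard.

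\begin{lemma}\label{L:barrelled}
Let $E$ be a barrelled l.c.s.\ that is the union of an increasing sequence of closed, bounded, absolutely convex sets $B_n$. Then:
\begin{enumerate}[(a)]
\item $E$ is a (DF)-space;
\item any family of fewer than $\bb$ continuous seminorms on $E$ is dominated by a single continuous seminorm, and $E$ has a cofinal family of at most $\dd$ seminorms;
\item if $(y_i)$ is a net in $E$ with $\limsup_i p(y_i)<\infty$ for each continuous seminorm $p$, then there is $m\in\N$ such that, for all such $p$,
$$
\limsup_i p(y_i)\le m\,\sup p(B_m).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
On a barrelled space, a pointwise finite supremum of continuous seminorms is continuous. In particular, if $p_m$ are continuous seminorms with $p_m\le1$ on $B_m$, then $\sup_m p_m$ is a continuous seminorm.

(a) If a set $B$ is contained in no $mB_m$, the Hahn--Banach theorem gives such seminorms with $\sup p_m(B)>m$. Hence $B$ is unbounded.

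(b) For $g\in\N^\N$, let $p_g$ be the supremum of all continuous seminorms $p$ such that $p\le g(n)$ on $B_n$ for every $n$. Each $p_g$ is continuous, each continuous seminorm is majorized by some $p_g$, and $g\le^*h$ implies $p_g\lesssim p_h$. Both claims follow.

(c) If there is no such $m$, then after rescaling we find continuous seminorms $p_m$ with $p_m\le 1$ on $B_m$ and $\limsup_i p_m(y_i)\ge m$. The seminorm $\sup_m p_m$ contradicts the assumption.
\end{proof}

\begin{lemma}\label{L:twisted}
Let $X$ be a twisted sum of two barrelled (DF)-spaces $Y$ and $Z$. Then $X$ has both properties from Lemma~\ref{L:barrelled}(b). If $Y$ is a Banach space, then $X$ is $\sigma$-bounded.
\end{lemma}

\begin{proof}
Let $P,P'$ be continuous seminorms on $X$ with $P'\le P$ on $Y$. For $x\in X$ and $y\in Y$,
$$
P'(x)\le P'(x-y)+P(y)\le (P+P')(x-y)+P(x).
$$
Taking the infimum over $y$, and rescaling $P$, we see that
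\begin{equation}\label{E:dom}
P'|_Y\lesssim P|_Y\quad\Longrightarrow\quad P'\lesssim P+R\circ q
\end{equation}
for some continuous seminorm $R$ on $Z$. Notice also that each continuous seminorm on $Y$ is majorized by the restriction of a continuous seminorm on $X$.

Given fewer than $\bb$ continuous seminorms $P_i$ on $X$, Lemma~\ref{L:barrelled}(b) provides one $P$ that dominates all of them on $Y$, and then one $R$ that dominates all the seminorms $R_i$ given by \eqref{E:dom}. Thus $P_i\lesssim P+R\circ q$ for all $i$.

By \eqref{E:dom}, the seminorms $P+R\circ q$ form a cofinal family on $X$ as soon as $P|_Y$ and $R$ run through cofinal families on $Y$ and $Z$. This gives a cofinal family of size at most $\dd$. If $Y$ is a Banach space, one $P$ suffices. In that case, if $D_n$ are increasing bounded sets covering $Z$, the sets $\{x\in q^{-1}(D_n):P(x)\le n\}$ are bounded and cover $X$.
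\end{proof}

We now turn to set theory. An ordinal $\delta>0$ is a {\em limit point} of a set $C$ of ordinals if $\sup(C\cap\delta)=\delta$.

\begin{definition}\label{D:square}
Let $\kappa$ be a regular uncountable cardinal. The principle $\square(\kappa)$ asserts that there are closed unbounded sets $C_\alpha\subset\alpha$, for limit $\alpha<\kappa$, such that:
\begin{enumerate}[(a)]
\item $C_\delta=C_\alpha\cap\delta$ whenever $\delta$ is a limit point of $C_\alpha$;
\item no closed unbounded set $C\subset\kappa$ satisfies $C_\delta=C\cap\delta$ for all its limit points $\delta<\kappa$.
\end{enumerate}
\end{definition}

The principle $\square(\omega_1)$ is true in ZFC: take each $C_\alpha$ of order type $\omega$. By a theorem of Todorcevic \cite{T87}, based on work of Jensen, {\em $\square(\kappa)$ holds for every regular uncountable $\kappa$ that is not weakly compact in $L$.} The next lemma is also due to Todorcevic \cite{T87,T07}. A proof is included in the Appendix.

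\begin{lemma}\label{L:walks}
If $\square(\kappa)$ holds, there are functions $e_\beta\colon\beta\to\N$ $(\beta<\kappa)$ such that:
\begin{enumerate}[(a)]
\item $e_\gamma-e_\beta$ is bounded on $\beta$ whenever $\beta<\gamma<\kappa$;
\item $\sup\{e_\beta(\xi):\xi,\beta\in A,\ \xi<\beta\}=\infty$ for every unbounded $A\subset\kappa$.
\end{enumerate}
\end{lemma}

Let $\mathcal I$ be an ideal of countable subsets of a set $S$, containing all finite subsets. It is a {\em P-ideal} if for any $A_n\in\mathcal I$ ($n\in\N$) there is $A\in\mathcal I$ with all the sets $A_n\setminus A$ finite. The {\em P-ideal dichotomy} (PID) states that, for each P-ideal, one of the following holds:
\begin{enumerate}
\item[(P1)] some uncountable subset of $S$ has all its countable subsets in $\mathcal I$;
\item[(P2)] $S$ is a countable union of sets having no infinite subset in $\mathcal I$.
\end{enumerate}
The Proper Forcing Axiom (PFA) implies PID \cite{T00}. It also implies $\bb>\omega_1$.

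\begin{definition}\label{D:H}
By $(H)$ we denote the following statement: $\bb=\dd$, and for each function $c\colon\{(\alpha,\beta):\alpha<\beta<\bb\}\to\N$ there exist $k\in\N$ and an unbounded set $A\subset\bb$ such that, for every nonempty finite $F\subset A$, some $\beta\in(\max F,\bb)$ satisfies $c(\alpha,\beta)=k$ for all $\alpha\in F$.
\end{definition}

This is a relative of the partition hypotheses of \cite{BBMT}. The following lemma is proved in the Appendix by a standard argument with elementary embeddings.

\begin{lemma}\label{L:Hechler}
If $\kappa$ is weakly compact, then the finite support iteration of Hechler forcing of length $\kappa$ forces $(H)$.
\end{lemma}

\section{Twisted sums that are (LB)-spaces and their characterization}\label{S:char}

A twisted sum of barrelled (DF)-spaces is barrelled. By Lemma~\ref{L:barrelled}(a), it is therefore a (DF)-space if and only if it is $\sigma$-bounded. We show that the same condition decides whether we get an (LB)-space. Recall that (LF)-spaces are defined like (LB)-spaces, with Fr\'echet spaces as steps.

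\begin{theorem}\label{T:char}
Let $X$ be a twisted sum of a complete (LB)-space $Y$ and an (LB)-space $Z$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $X$ is an (LB)-space.
\item $X$ is an (LF)-space.
\item $X$ is a (DF)-space.
\item $X$ is $\sigma$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (iii)$\Leftrightarrow$(iv), and (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iv). Let $F$ be a Fr\'echet step of $X$, with a basis of neighborhoods $\{U_k\}_{k\in\N}$. It suffices to show that some $U_k$ is bounded in $X$. If not, choose for each $k$ a continuous seminorm on $X$ that is unbounded on $U_k$. By Lemma~\ref{L:twisted}, one continuous seminorm dominates all of them. It is unbounded on every $U_k$, although its restriction to $F$ is continuous. This is a contradiction.

(iv)$\Rightarrow$(i). Write $Y=\ind_n Y_n$ and $Z=\ind_n Z_n$ with Banach steps, and let $K_n$ be the unit ball of $Z_n$. Equip $X_n:=q^{-1}(Z_n)$ with the basis of neighborhoods $U\cap q^{-1}(\epsilon K_n)$, where $U$ is a neighborhood in $X$ and $\epsilon>0$. This topology induces the original one on $Y$, and
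$$
q\bigl(U\cap q^{-1}(\epsilon K_n)\bigr)=q(U)\cap\epsilon K_n
$$
is a neighborhood in $Z_n$. So $X_n$ is a twisted sum of $Y$ and $Z_n$, and hence it is complete.

If $B$ is bounded in $X$ and $k\in\N$, then $B\cap q^{-1}(kK_n)$ is bounded in $X_n$. Thus $X_n$ is covered by countably many closed, bounded, absolutely convex sets. By completeness, each of them is the unit ball of a Banach space continuously included in $X_n$. By Baire's theorem, one of these Banach spaces, say $G_n$, has a nonmeager image in $Z_n$. By the open mapping theorem, $q\colon G_n\to Z_n$ is onto and open.

Put $E_n:=Y_n+G_1+\dots+G_n$, normed as a quotient of the direct sum. These Banach spaces increase, are continuously included in $X$, and cover $X$. Let $W$ be an absolutely convex neighborhood in $\ind_n E_n$. We have to show that $W$ is a neighborhood in $X$.

Since $W\cap Y$ is a neighborhood in $Y$, there is an absolutely convex neighborhood $U$ in $X$ with $2U\cap Y\subset W$. The absolutely convex set $V:=q(U\cap W)$ contains the neighborhood $q(U\cap W\cap G_n)$ of $Z_n$ for every $n$. Hence $V$ is a neighborhood in $Z$. Given $x\in U\cap q^{-1}(V)$, take $w\in U\cap W$ with $q(w)=q(x)$. Then $x-w\in2U\cap Y\subset W$. Consequently $U\cap q^{-1}(V)\subset2W$.
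\end{proof}

\section{Relationship between $(T_{LB})$, $(T_{DF})$ and the cardinal $\bb$}\label{S:main}

We begin with the counterexample. Put $\kappa:=\bb$, and fix an unbounded $\le^*$-increasing family $\{b_\xi\}_{\xi<\kappa}$ of nondecreasing elements of $\N^\N$. Operations on functions on $\kappa$ are pointwise, and $\|\cdot\|_2$ is the norm of $\ell_2(\kappa)$. Define weights $1\le a_1\le a_2\le\dots$ on $\kappa$ by $a_n(\xi):=b_\xi(n)$, and Hilbert spaces
$$
Y_n:=\{y\in\K^\kappa:\ \|y/a_n\|_2<\infty\}.
$$
For $g\in\N^\N$, put
$$
w_g(\xi):=\inf_{n\in\N}\frac{g(n)}{b_\xi(n)}\qquad(\xi<\kappa).
$$
The next lemma is a special case of the projective description of co-echelon spaces by Bierstedt, Meise and Summers \cite{BMS}.

\begin{lemma}\label{L:coechelon}
The (LB)-space $Y:=\ind_nY_n$ is complete, and its topology is given by the seminorms $y\mapsto\|w_gy\|_2$ $(g\in\N^\N)$.
\end{lemma}

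\begin{proof}
These seminorms are continuous because $w_g\le g(n)/a_n$ for each $n$. They separate points because $w_{b_\xi}(\xi)=1$.

Let $W$ be a closed absolutely convex neighborhood in $Y$. It contains the closed ball of $Y_n$ of some radius $\epsilon_n>0$. Choose $g$ with $g(n)\ge2^n/\epsilon_n$ for all $n$. If $y$ is finitely supported and $\|w_gy\|_2<1$, there are $n(\xi)\in\N$ with
$$
\sum_\xi|y(\xi)|^2\,\frac{g(n(\xi))^2}{b_\xi(n(\xi))^2}<1.
$$
The part of $y$ supported on $\{\xi:n(\xi)=n\}$ has norm at most $1/g(n)$ in $Y_n$, so it belongs to $2^{-n}W$. Hence $y\in W$. Finitely supported vectors are dense in $Y$, and so $W$ contains every $y\in Y$ with $\|w_gy\|_2<1$.

The space of all $y\in\K^\kappa$ for which every $\|w_gy\|_2$ is finite is clearly complete under these seminorms. It remains to show that it equals $Y$. If $y\notin Y$, choose finite sets $F_n\subset\kappa$ with $\|1_{F_n}y/a_n\|_2\ge n$, and let
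$$
g(m):=\max\{b_\xi(m):\xi\in F_1\cup\dots\cup F_m\}.
$$
For $\xi\in F_n$, the ratio $g(m)/b_\xi(m)$ is at least $1$ if $m\ge n$, and at least $1/b_\xi(n)$ if $m<n$. Thus $w_g\ge1/a_n$ on $F_n$ for all $n$, and $\|w_gy\|_2=\infty$.
\end{proof}

\begin{theorem}\label{T:neg}
Assume $\square(\bb)$. Then there is a complete reflexive l.c.s.\ $X$ that is a twisted sum of a complete (LB)-space and the Hilbert space $\ell_2(\bb)$, and that is not $\sigma$-bounded. In particular, $X$ is neither an (LF)-space nor a (DF)-space, and both $(T_{LB})$ and $(T_{DF})$ fail.
\end{theorem}

\begin{proof}
Let $Y$ be as in Lemma~\ref{L:coechelon}, and $Z:=\ell_2(\kappa)$. Notice that $Z\subset Y$ as sets. Take the functions $e_\beta$ from Lemma~\ref{L:walks}, extended by $0$ to the whole of $\kappa$.

\smallskip
{\em The space.} Each $z\in Z$ has countable support, which is contained in some $\gamma<\kappa$. If $\gamma'$ is another such ordinal, then $(e_\gamma-e_{\gamma'})z\in Z\subset Y$ by Lemma~\ref{L:walks}(a). So the coset $e_\gamma z+Y$ does not depend on $\gamma$, and
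$$
X:=\{(y,z)\in\K^\kappa\times Z:\ y-e_\gamma z\in Y\text{ whenever }\operatorname{supp}z\subset\gamma<\kappa\}
$$
is a vector space. The map $q(y,z):=z$ is onto $Z$, and its kernel is $Y\times\{0\}$.

\smallskip
{\em The topology.} Let $g\in\N^\N$. If $w_g(\xi)>0$, then $b_\xi\le g/w_g(\xi)$, and hence $b_\xi\le^*(ng(n))_{n\in\N}$. Since the family $\{b_\xi\}$ is increasing and unbounded, there is $\beta(g)<\kappa$ such that $w_g=0$ on $[\beta(g),\kappa)$. Moreover, $w_g\le g(1)$. Therefore
\begin{equation}\label{E:bdd}
w_g\,(e_\gamma-e_{\beta(g)})\ \text{ is bounded whenever }\beta(g)\le\gamma<\kappa.
\end{equation}
We equip $X$ with the following seminorms, whose form is the usual one for twisted sums (cf.\ \cite{KP}):
$$
P_g(y,z):=\|w_g\,(y-e_{\beta(g)}z)\|_2+\|z\|_2\qquad(g\in\N^\N).
$$
By \eqref{E:bdd}, $P_g$ is finite on $X$, and replacing $\beta(g)$ by a larger ordinal gives an equivalent seminorm. It follows that $P_g\lesssim P_h$ when $g\le h$. So the family is directed by domination, and it clearly separates points. The map $q$ is continuous, and by Lemma~\ref{L:coechelon} its kernel is isomorphic to $Y$.

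Given $g$ and $z\in Z$, choose $\gamma\ge\beta(g)$ containing the support of $z$. Let $y$ be equal to $e_{\beta(g)}z$ on $\beta(g)$, and to $e_\gamma z$ elsewhere. Then $y-e_\gamma z\in Z$ by Lemma~\ref{L:walks}(a). Thus $(y,z)\in X$ and $P_g(y,z)=\|z\|_2$. This shows that $\widehat P_g=\|\cdot\|_2$ for every $g$, so $q$ is open.

Hence $X$ is a twisted sum of $Y$ and $Z$. In particular, it is complete and barrelled. Each $P_g$ is equivalent to a Hilbertian seminorm, so $X$ is a closed subspace of a product of Hilbert spaces. Being semi-reflexive and barrelled, $X$ is reflexive.

\smallskip
{\em $X$ is not $\sigma$-bounded.} Suppose it is, and consider the points $x_\xi:=(0,1_{\{\xi\}})\in X$. Since $\kappa$ is regular and uncountable, there is an unbounded $A\subset\kappa$ such that $\{x_\xi:\xi\in A\}$ is bounded. We claim that for each $\beta\in A$ there is $k\in\N$ such that
\begin{equation}\label{E:local}
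e_\beta(\xi)\le k\quad\text{for all }\xi\in A\cap\beta\text{ with }b_\xi=b_\beta\text{ on }\{1,\dots,k\}.
\end{equation}
Otherwise, choose for each $k$ an ordinal $\xi_k$ violating \eqref{E:local}. Then $b_{\xi_k}\to b_\beta$ pointwise, so $g:=\sup_k b_{\xi_k}$ belongs to $\N^\N$. We have $w_g(\xi_k)\ge1$. Therefore $\xi_k<\beta(g)$, and
$$
\sup_k e_{\beta(g)}(\xi_k)\le\sup_kP_g(x_{\xi_k})<\infty.
$$
But $e_\beta(\xi_k)>k$ and $\xi_k<\min\{\beta,\beta(g)\}$, contrary to Lemma~\ref{L:walks}(a). The claim is proved.

There are only countably many possible values of $(k,b_\beta(1),\dots,b_\beta(k))$. So this value is the same for all $\beta$ in an unbounded set $A'\subset A$. By \eqref{E:local}, $e_\beta(\xi)\le k$ for all $\xi<\beta$ in $A'$, which contradicts Lemma~\ref{L:walks}(b).

The last assertion of the theorem follows from Theorem~\ref{T:char}.
\end{proof}

We pass to the positive direction. The proof of the next lemma follows the pattern of the applications of PID to gaps and to covering properties in \cite{T00,Vi}.

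\begin{lemma}\label{L:PID}
Assume PID. Let $X$ be an l.c.s.\ in which any family of at most $\omega_1$ continuous seminorms is dominated by a single continuous seminorm. Then $X$ is $\sigma$-bounded.
\end{lemma}

\begin{proof}
Say that a seminorm $p$ {\em diverges} on $A\subset X$ if $\{x\in A:p(x)\le m\}$ is finite for each $m\in\N$. Any seminorm dominating $p$ then diverges on $A$ too. Let $\mathcal I$ be the ideal of those countable subsets of $X$ on which some continuous seminorm diverges.

If $A_n\in\mathcal I$ ($n\in\N$), then one continuous seminorm $p$ diverges on all of them. It also diverges on $A:=\bigcup_n\{x\in A_n:p(x)>n\}$, and each $A_n\setminus A$ is finite. Thus $\mathcal I$ is a P-ideal.

Suppose that (P1) holds. Then there are distinct points $x_\xi$ ($\xi<\omega_1$) such that $\{x_\xi:\xi<\alpha\}\in\mathcal I$ for every $\alpha<\omega_1$. By assumption, one continuous seminorm $p$ diverges on all these $\omega_1$ sets. However, for some $m$ there are infinitely many $\xi$ with $p(x_\xi)\le m$, and infinitely many of them lie below some $\alpha<\omega_1$. This is a contradiction.

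So (P2) holds. Every unbounded subset of $X$ has an infinite subset in $\mathcal I$, and hence the sets given by (P2) are bounded.
\end{proof}

\begin{theorem}\label{T:pos}
Assume one of the following:
\begin{enumerate}[(a)]
\item PID holds and $\bb>\omega_1$ (for instance, PFA holds);
\item $(H)$ holds.
\end{enumerate}
Then every twisted sum of two barrelled (DF)-spaces is a (DF)-space, and every twisted sum of a complete (LB)-space and an (LB)-space is an (LB)-space. In particular, $(T_{DF})$ and $(T_{LB})$ hold.
\end{theorem}

\begin{proof}
Let $X$ be a twisted sum of barrelled (DF)-spaces $Y$ and $Z$. By Section~\ref{S:char}, it is enough to prove that $X$ is $\sigma$-bounded. In case (a), this follows from Lemmas~\ref{L:twisted} and~\ref{L:PID}.

Assume $(H)$. Since $\bb=\dd$, Lemma~\ref{L:twisted} and transfinite recursion give a cofinal family $\{P_\alpha\}_{\alpha<\bb}$ of continuous seminorms on $X$ with $P_\alpha\lesssim P_\beta$ for $\alpha<\beta$. Let $B_m$ ($m\in\N$) be increasing closed, bounded, absolutely convex sets covering $Y$. As $Z$ is $\sigma$-bounded, it suffices to cover $q^{-1}(D)$ by countably many bounded sets, for a given bounded $D\subset Z$.

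For $\alpha<\beta<\bb$, choose $c(\alpha,\beta)\in\N$ so that
$$
P_\alpha\le c(\alpha,\beta)P_\beta\ \text{ on }X
\qquad\text{and}\qquad
\widehat P_\beta<c(\alpha,\beta)\ \text{ on }D.
$$
Let $k$ and $A$ be as in Definition~\ref{D:H}. The family $\{P_\alpha\}_{\alpha\in A}$ is still cofinal. Hence the convex sets
$$
D_m:=\{x\in X:\ P_\alpha(x)\le k^2+m\sup P_\alpha(B_m)\text{ for all }\alpha\in A\}
$$
are bounded. We show that they cover $q^{-1}(D)$.

Let $q(x)\in D$. For a nonempty finite $F\subset A$, take $\beta>\max F$ with $c(\alpha,\beta)=k$ for all $\alpha\in F$. There is $y_F\in Y$ with $P_\beta(x-y_F)<k$, and so
\begin{equation}\label{E:net}
P_\alpha(x-y_F)\le k^2\qquad(\alpha\in F).
\end{equation}
Order the sets $F$ by inclusion. By \eqref{E:net}, $\limsup_FP_\alpha(y_F)\le P_\alpha(x)+k^2$ for each $\alpha\in A$. The restrictions of these seminorms are cofinal on $Y$, so Lemma~\ref{L:barrelled}(c) applies to the net $(y_F)$. With the resulting $m$, another use of \eqref{E:net} gives
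$$
P_\alpha(x)\le k^2+\limsup_FP_\alpha(y_F)\le k^2+m\sup P_\alpha(B_m)\qquad(\alpha\in A).
$$
Thus $x\in D_m$.
\end{proof}

\begin{corollary}\label{C:main}
Let $(T)$ be either of the statements $(T_{LB})$ and $(T_{DF})$.
\begin{enumerate}[(a)]
\item If $(T)$ holds, then $\bb>\omega_1$ and $\bb$ is weakly compact in $L$.
\item ZFC${}+(T)$ is consistent if and only if ZFC is consistent with the existence of a weakly compact cardinal. In that case $(T)$ is independent of ZFC.
\item Under PID, $(T)$ is equivalent to $\bb>\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{T:neg}, $(T)$ implies that $\square(\bb)$ fails. So (a) follows from the facts recalled after Definition~\ref{D:square}. Part (a) gives one direction of (b), and shows that $(T)$ fails under CH. The other direction follows from Lemma~\ref{L:Hechler} and Theorem~\ref{T:pos}(b). Finally, (c) follows from (a) and Theorem~\ref{T:pos}(a).
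\end{proof}

\section{Applications to a fixed subspace}\label{S:appl}

Let us call an (LB)-space $Y$ {\em stable} if every twisted sum of $Y$ and an (LB)-space is an (LB)-space. Banach spaces are stable, by Lemma~\ref{L:twisted} and Theorem~\ref{T:char}. The next proposition shows that stable spaces are complete. Its device, twisting into the completion by a discontinuous functional, is a familiar source of three-space counterexamples (cf.\ \cite{RD}).

\begin{proposition}\label{P:incomplete}
Let $Y$ be an incomplete (LB)-space and $Z$ an infinite-dimensional Banach space. Then some twisted sum of $Y$ and $Z$ is not an (LB)-space.
\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the completion of $Y=\ind_nY_n$. Fix $u\in\widetilde Y\setminus Y$ and a discontinuous linear functional $f$ on $Z$. Consider the subspace
$$
X:=\{(y+f(z)u,\,z):\ y\in Y,\ z\in Z\}\subset\widetilde Y\times Z,
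$$
with coordinate projections $\pi$ and $q$. The kernel of $q$ is $Y\times\{0\}$, and $q$ is open because $Y$ is dense in $\widetilde Y$. So $X$ is a twisted sum of $Y$ and $Z$.

Suppose that $X$ is an (LB)-space. By Baire's theorem and the open mapping theorem, $q$ maps some Banach step $E$ openly onto $Z$. Consider the hyperplane
$$
E_0:=\{x\in E:f(q(x))=0\}=\{x\in E:\pi(x)\in Y\},
$$
and fix $x_0\in E\setminus E_0$. The sets $G_n:=\{(x,y)\in E\times Y_n:\pi(x)=y\}$ are Banach spaces. The operators $G_n\times\K\to E$, $((x,y),t)\mapsto x+tx_0$, are continuous and injective, and their ranges cover $E$. Hence one of them is an isomorphism. It maps $G_n\times\{0\}$ onto $E_0$, so $E_0$ is closed. Thus $f\circ q$ is continuous on $E$. Then $f$ is continuous, a contradiction.
\end{proof}

An (LB)-space is {\em regular} if each of its bounded sets is contained and bounded in some step. Incomplete regular (LB)-spaces have recently been constructed in \cite{R1,R2}. For such $Y$, Proposition~\ref{P:incomplete} shows in ZFC that being a regular (LB)-space is not a three-space property.

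Let $\phi$ denote the space of finitely supported scalar sequences with its finest locally convex topology. It is a complete (LB)-space.

\begin{theorem}\label{T:CH}
Assume CH. Let $Y$ be an (LB)-space that is not a Banach space, and $Z$ a separable infinite-dimensional Banach space. Then some twisted sum of $Y$ and $Z$ is not $\sigma$-bounded, and hence is not an (LB)-space.
\end{theorem}

\begin{proof}
{\em Step 1: a recursion.} By CH we can enumerate
$$
Z=\{z_\alpha\}_{\alpha<\omega_1},\qquad (Z^*)^\N=\{h_\alpha\}_{\alpha<\omega_1},\qquad \N^\N=\{d_\alpha\}_{\alpha<\omega_1}.
$$
We construct $g_\beta\in\N^\N$ and $f_\beta\in(Z^*)^\N$ ($\beta<\omega_1$) so that:
\begin{enumerate}[(1)]
\item $d_\beta\le g_\beta$, and $g_\alpha\le^*g_\beta$ for $\alpha<\beta$;
\item $\lim_n g_\alpha(n)\|f_\beta(n)-f_\alpha(n)\|=0$ for $\alpha<\beta$;
\item for $\alpha<\beta$, we have $f_\beta(n)(z_\alpha)=f_\alpha(n)(z_\alpha)$ for all large $n$;
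\item $\sup_ng_\beta(n)\|f_\beta(n)-h_\beta(n)\|=\infty$.
\end{enumerate}
For $\beta=0$, put $g_0:=d_0$ and take any $f_0$ satisfying (4).

For $\beta>0$, write $\beta$ as the union of nonempty finite sets $S_1\subset S_2\subset\dots$, and put $\gamma_k:=\max S_k$. By the inductive hypothesis there are $n_1<n_2<\dots$ such that, for $n\ge n_k$ and $\alpha\in S_k$,
$$
g_\alpha(n)\|f_{\gamma_k}(n)-f_\alpha(n)\|\le1/k
\quad\text{and}\quad
f_{\gamma_k}(n)(z_\alpha)=f_\alpha(n)(z_\alpha).
$$
Let $f(n):=f_{\gamma_k}(n)$ for $n_k\le n<n_{k+1}$, and $f(n):=0$ for $n<n_1$. Let $g(n):=n\max_{\alpha\in S_n}g_\alpha(n)$. Since $Z$ is infinite-dimensional, there is $u_n\in Z^*$ of norm $1/g(n)$ that vanishes at $z_\alpha$ for all $\alpha\in S_n$. Define
$$
f_\beta(n):=f(n)\pm u_n,\qquad g_\beta(n):=ng(n)+d_\beta(n),
$$
with the sign chosen so that $\|f_\beta(n)-h_\beta(n)\|\ge1/g(n)$. Then (1), (3) and (4) are clear, and (2) holds because $g_\alpha(n)\|u_n\|\le1/n$ for $\alpha\in S_n$.

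\smallskip
{\em Step 2: the case $Y=\phi$.} Put $T_\beta z:=(f_\beta(n)(z))_{n\in\N}$. By (3), for each $z\in Z$ the coset $T_\beta z+\phi$ is the same for all large $\beta<\omega_1$. Equip
$$
X_0:=\{(y,z)\in\K^\N\times Z:\ y-T_\beta z\in\phi\text{ for all large }\beta<\omega_1\}
$$
with the norms
$$
P_\alpha(y,z):=\|g_\alpha\,(y-T_\alpha z)\|_\infty+\|z\|\qquad(\alpha<\omega_1).
$$
By (1) and (2), they are finite and $P_\alpha\lesssim P_\beta$ for $\alpha<\beta$. Since $g_\alpha\ge d_\alpha$, they induce the finest locally convex topology on $\phi\times\{0\}$, which is the kernel of $q(y,z):=z$.

Given $z$ and $\alpha$, take $\beta>\alpha$ with $(T_\beta z,z)\in X_0$. Let $y_m$ agree with $T_\alpha z$ in the first $m$ coordinates and with $T_\beta z$ in the others. Then $(y_m,z)\in X_0$, and $P_\alpha(y_m,z)\to\|z\|$ by (2). So $q$ is open, and $X_0$ is a twisted sum of $\phi$ and $Z$.

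Suppose that $X_0$ is $\sigma$-bounded. By Theorem~\ref{T:char} it is an (LB)-space, so $q$ maps some Banach step $E$ onto $Z$. The kernel of $q|_E$ is a Banach space of at most countable algebraic dimension, and hence is finite-dimensional. Therefore $q$ has a continuous linear right inverse $s\colon Z\to X_0$. The coordinates $(y,z)\mapsto y(n)$ are continuous on $X_0$, so $s(z)=\bigl((h_\beta(n)(z))_{n\in\N},z\bigr)$ for some $\beta$. The continuity of $P_\beta\circ s$ now contradicts (4).

\smallskip
{\em Step 3: the general case.} Write $Y=\ind_nY_n$, where the unit balls $K_n$ of the steps increase. No $\overline{K_n}$ is a neighborhood in $Y$. Indeed, otherwise $Y$ would be normable and the inclusion $Y_n\to Y$ almost open, so that $Y=Y_n$ would be a Banach space. A theorem of Saxon \cite{Sa} states that a barrelled space which is the union of an increasing sequence of nowhere dense absolutely convex sets contains an isomorphic copy of $\phi$. Applying it to the sets $n\overline{K_n}$, we get an isomorphic embedding $j\colon\phi\to Y$.

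Identify $\phi$ with the kernel of $q$ in $X_0$, and form the pushout
$$
X:=(Y\times X_0)/\Delta,\qquad\Delta:=\{(jv,-v):v\in\phi\}.
$$
The subspace $\Delta$ is closed, because $\phi$ is closed in $X_0$ and $j$ is continuous. Given a continuous seminorm $P$ on $X_0$, choose a continuous seminorm $p$ on $Y$ with $P\le p\circ j$ on $\phi$. Then $p(jv)+P(x-v)\ge P(x)$ for all $x\in X_0$ and $v\in\phi$. So the natural map $X_0\to X$ is an isomorphic embedding, and by the symmetric argument so is $Y\to X$. Moreover, $X/Y\cong X_0/\phi\cong Z$. Thus $X$ is a twisted sum of $Y$ and $Z$. It contains $X_0$, and so it is not $\sigma$-bounded.
\end{proof}

Combining Theorem~\ref{T:pos}, Proposition~\ref{P:incomplete} and Theorem~\ref{T:CH}, we see that the class of stable spaces can take either of its two extreme values.

\begin{corollary}
Let $Y$ be an (LB)-space.
\begin{enumerate}[(a)]
\item Under CH, $Y$ is stable if and only if it is a Banach space.
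\item Under PFA, and also under $(H)$, $Y$ is stable if and only if it is complete.
\end{enumerate}
\end{corollary}

\section*{Appendix: proofs of Lemmas~\ref{L:walks} and~\ref{L:Hechler}}

\begin{proof}[Proof of Lemma~\ref{L:walks}]
Take the sets $C_\alpha$ from Definition~\ref{D:square}, and put $C_{\alpha+1}:=\{\alpha\}$. Define recursively $\rho(\beta,\beta):=0$ and
$$
\rho(\xi,\beta):=\rho\bigl(\xi,\min(C_\beta\setminus\xi)\bigr)+1\qquad(\xi<\beta).
$$
This is Todorcevic's function $\rho_2$. Let $e_\beta(\xi):=\rho(\xi,\beta)$. For a limit ordinal $\delta\le\beta$, there are two cases.
\begin{enumerate}
\item[(A)] $\delta$ is a limit point of $C_\beta$. Then $C_\beta\cap\delta=C_\delta$, and so $e_\beta=e_\delta$ on $\delta$.
\item[(B)] $\sup(C_\beta\cap\delta)<\delta$. Then $\beta':=\min(C_\beta\setminus\delta)$ lies in $[\delta,\beta)$, and $e_\beta(\xi)=e_{\beta'}(\xi)+1$ for all large $\xi<\delta$.
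\end{enumerate}

(a) By induction on $\beta\ge\delta$, the function $e_\beta-e_\delta$ is constant on a final segment of $\delta$. Suppose that $e_\gamma-e_\beta$ is unbounded on $\beta$, where $\beta<\gamma$. Then its modulus tends to infinity along a strictly increasing sequence of ordinals below $\beta$. Taking for $\delta$ the supremum of this sequence, we get a contradiction.

(b) Let $A\subset\kappa$ be unbounded. For $n\ge0$, let $E_n$ be the set of limit ordinals $\delta<\kappa$ such that $\{\xi\in A\cap\delta:e_\beta(\xi)\ge n\}$ is cofinal in $\delta$ for every $\beta\in[\delta,\kappa)$. Each $E_n$ is closed in $\kappa$, and $E_0$ is unbounded. It suffices to show that every $E_n$ is unbounded, since we can then take $\delta\in E_n$ and $\beta\in A\setminus\delta$.

Suppose that $E_n$ is unbounded and $E_{n+1}$ is bounded. Let $\delta<\kappa$ be a limit point of $E_n$ outside $E_{n+1}$. There are $\beta\ge\delta$ and $\zeta<\delta$ such that $e_\beta\le n$ on $A\cap(\zeta,\delta)$. For $\eta\in E_n\cap(\zeta,\delta)$, the pair $\eta\le\beta$ cannot be in case (B), because this would give $e_\beta(\xi)\ge n+1$ for cofinally many $\xi\in A\cap\eta$. So all such $\eta$, and hence also $\delta$, are limit points of $C_\beta$. Consequently,
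$$
C_\eta=C_\delta\cap\eta\qquad\text{for all }\eta\in E_n\cap(\zeta,\delta).
$$
By Fodor's lemma, the same $\zeta$ works for all $\delta$ in an unbounded set $S\subset E_n\cap(\zeta,\kappa)$. Then $C:=\bigcup_{\delta\in S}C_\delta$ satisfies $C\cap\delta=C_\delta$ for all $\delta\in S$. It follows that $C$ is closed and unbounded in $\kappa$, and that $C\cap\eta=C_\eta$ for each of its limit points $\eta<\kappa$. This contradicts Definition~\ref{D:square}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Hechler}]
Let $\mathbb P\subset V_\kappa$ be the iteration, and let $G$ be $\mathbb P$-generic over $V$. We use three standard facts (see \cite{Bl,Cu} for background).
\begin{itemize}
\item $\mathbb P$ is ccc and forces $\bb=\dd=\kappa$.
\item A finite support iteration of $\sigma$-centered posets, such as Hechler forcing, has precaliber $\lambda$ for each regular uncountable $\lambda$. That is, every $\lambda$-sequence of conditions has a subsequence of length $\lambda$ in which any finitely many terms have a common extension.
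\item Since $\kappa$ is weakly compact, for each transitive $M\prec H(\kappa^+)$ of size $\kappa$ that contains $\kappa$ and is closed under sequences of length less than $\kappa$, there is an elementary embedding $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive and closed under such sequences.
\end{itemize}

Let $c\in V[G]$ be a function as in Definition~\ref{D:H}. Choose a name $\dot c\in H(\kappa^+)$ for it that is forced by every condition to be such a function. Take $j\colon M\to N$ as above with $\mathbb P,\dot c\in M$. In $N$, the poset $j(\mathbb P)$ factors as $\mathbb P*\dot{\mathbb Q}$, where in $N[G]$ the tail $\mathbb Q$ is equivalent to a finite support iteration of Hechler forcing.

Work in $N[G]$, where $\kappa$ is regular and uncountable. For each $\alpha<\kappa$, choose $r_\alpha\in\mathbb Q$ and $k_\alpha\in\N$ such that $r_\alpha$ forces $j(\dot c)(\alpha,\kappa)=k_\alpha$. By the second fact, there are $k\in\N$ and an unbounded $A\subset\kappa$ such that $k_\alpha=k$ for $\alpha\in A$, and any finitely many $r_\alpha$ with $\alpha\in A$ have a common extension. Note that $A\in N[G]\subset V[G]$.

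Let $F\subset A$ be nonempty and finite. Let $K$ be $\mathbb Q$-generic over $V[G]$ and contain $r_\alpha$ for all $\alpha\in F$. Since $j$ fixes the elements of $\mathbb P$, it lifts to an elementary embedding $j\colon M[G]\to N[G][K]$. We have $j(F)=F$, $\max F<\kappa<j(\kappa)$, and $j(c)(\alpha,\kappa)=k$ for all $\alpha\in F$. By elementarity, there is $\beta\in(\max F,\kappa)$ with $c(\alpha,\beta)=k$ for all $\alpha\in F$. This statement about $c$ is absolute, so it holds in $V[G]$.
\end{proof}

\end{document}
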